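\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage{hyperref}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newenvironment{proof}{\noindent{\em Proof:}}{\quad\hfill$\Box$\vspace{2ex}}
\newenvironment{remark}[1]{\par\noindent\textbf{Remark (#1).}\ }{\par\vspace{2ex}}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An Elementary Proof of the Sharp Rate for Optimal Recovery of Bandlimited Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The samples $f(j)$, $-n+1\le j\le n$, determine a function of unit norm bandlimited to $[-\delta,\delta]$ on the interval $[0,1]$ up to a worst-case error $\rho_{n,\delta}$. Huang and Zhang recently found the order of this error, uniformly in $n$ and $\delta$. We give a short elementary proof of their theorem, with better constants:
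\[
\frac{1}{\pi\sqrt{3n}}\tan^{2n+1/2}\frac\delta4\le\rho_{n,\delta}\le\sqrt{\frac{8}{\pi n}}\,\tan^{2n+1/2}\frac\delta4,
\qquad 0\le\delta\le\pi,\quad n\ge1.
\]
A positivity argument shows that the error is largest at the midpoint. There, Parseval's identity bounds it above and below by the same series, which is estimated by telescoping.
\end{abstract}

\section{Introduction}

A function with spectrum in $[-\pi,\pi]$ is determined by its values at all the integers, but not by finitely many of them. The theory of optimal recovery \cite{MR} measures the uncertainty that remains, and so gives a limit that no sampling formula can beat.

For $0\le\delta\le\pi$, let $\mathcal B_\delta$ consist of the continuous $f\in L^2(\mathbb R)$ whose Fourier transform $\widehat f(\omega)=(2\pi)^{-1/2}\int_{\mathbb R}f(t)e^{-it\omega}\,dt$ is supported in $[-\delta,\delta]$. Let $J_n:=\{-n+1,\ldots,n\}$. The optimal recovery error is
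\[
\rho_{n,\delta}:=\inf_{\mathcal A}\ \sup_{f\in\mathcal B_\delta,\ \|f\|_2\le1}\ \sup_{0\le x\le1}\bigl|f(x)-\mathcal A(f|_{J_n})(x)\bigr|,
\]
where $\mathcal A$ runs over all maps from data to bounded functions on $[0,1]$. With $E_n:=\operatorname{span}\{e^{-ij\omega}:j\in J_n\}$, it has the standard description \cite{MXZ}
\begin{equation}\label{eq:distance}
\rho_{n,\delta}=\sup_{0\le x\le1}\rho_{n,\delta}(x),
\qquad
\rho_{n,\delta}(x):=\frac1{\sqrt{2\pi}}\dist_{L^2([-\delta,\delta])}\bigl(e^{-ix\omega},E_n\bigr).
\end{equation}
Indeed, if $p=\sum_jc_je^{-ij\omega}$ is the best approximant, then
$f(x)-\sum_j\overline{c_j}f(j)=(2\pi)^{-1/2}\langle\widehat f,e^{-ix\omega}-p\rangle$
has modulus at most $\rho_{n,\delta}(x)\|f\|_2$. Equality holds when $\widehat f$ is a multiple of $e^{-ix\omega}-p$ on $[-\delta,\delta]$, and then $f$ and $-f$ both have zero data.

The earlier estimates are of three kinds.
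\begin{itemize}
\item Sampling formulas. For fixed $0<\delta<\pi$, regularizing the Shannon series by a power of the sinc function \cite[1966]{Jagerman}, a Gaussian \cite[2003]{Qian} or a sinh window \cite[2022]{KPT} gives errors that decay like $e^{-c(\pi-\delta)n}$, with $c=1/e$, $1/2$ and $1$, respectively. The optimized kernels of Chen and Zhang \cite{CZ} reach some $c>1$.

\item A lower bound for all methods. Micchelli, Xu and Zhang \cite[2009]{MXZ} bounded $\rho_{n,\delta}$ below by a constant multiple of $\frac{\delta}{2n+1}(\delta/4)^{2n}$.

\item The sharp rate. The main theorem of Huang and Zhang \cite[2026]{HZ} is
\begin{equation}\label{eq:HZ}
\frac{c_*}{\sqrt n}\tan^{2n+1/2}\frac\delta4\le\rho_{n,\delta}\le\frac{C_*}{\sqrt n}\tan^{2n+1/2}\frac\delta4,
\qquad 0\le\delta\le\pi,\quad n\ge1,
\end{equation}
with explicit constants $c_*\approx0.094$ and $C_*\approx6.74$. Their paper also contains a separate theorem on one-sided samples, which we do not treat.
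\end{itemize}

The proof of \eqref{eq:HZ} in \cite{HZ} is the only one known to us. Its upper bound derives a Stieltjes representation by contour integration, approximates each resolvent by means of Chebyshev polynomials, and estimates the resulting kernels in several ranges. Its lower bound uses a Legendre expansion, with a further argument when $\pi-\delta$ is of order $1/n$ or smaller.

Our objective is a simpler proof, in which both bounds come from one computation. Theorem~\ref{thm:sharp} gives \eqref{eq:HZ} in the full range, with
\[
c_*=\frac1{\pi\sqrt3}\approx0.184,\qquad C_*=\sqrt{\frac8\pi}\approx1.60,
\]
together with the identity $\rho_{n,\delta}=\rho_{n,\delta}(1/2)$. There are two steps.
\begin{itemize}
\item \emph{The midpoint is the worst point.} After a change of variable, the even part of the target has nonnegative Taylor coefficients, each of which is largest at $x=1/2$. Its coefficients in orthogonal polynomials inherit this property.

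\item \emph{One series for both bounds.} At the midpoint the problem is to approximate $|1-qz|^{-1}$ on the unit circle with weight $|1-z||1-qz|$, where $q=\tan^2(\delta/4)$. This weight lies between multiples of $|1-z|^2$ and $|1-qz|^2$, and for those two weights Parseval's identity applies. Both lead to the same series, whose terms lie between two telescoping differences.
\end{itemize}
The best constants in \eqref{eq:HZ} are not determined here.

\section{Sharp rate for recovery from two-sided samples}

Fix $n\ge1$. Until Section~\ref{sec:sharp} we assume $0<\delta<\pi$, and we write
\[
L:=\frac\delta2,\qquad q:=\tan^2\frac\delta4\in(0,1),\qquad s:=\sin L=\frac{2\sqrt q}{1+q}\in(0,1).
\]
We use the Wallis integrals
\[
w_k:=\frac2\pi\int_0^{\pi/2}\cos^{2k}t\,dt=4^{-k}\binom{2k}{k}.
\]
They decrease, they are the Taylor coefficients of $(1-y)^{-1/2}$, and they satisfy Wallis's inequalities
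\begin{equation}\label{eq:wallis}
\frac1{\pi(k+\frac12)}\le w_k^2\le\frac1{\pi k},\qquad k\ge1.
\end{equation}

\subsection{Upper bound}

We first center the frequencies, as in \cite{HZ}. Put $\lambda:=2x-1\in[-1,1]$, and let $V$ be the complex span of $\cos(2j+1)\theta$ and $\sin(2j+1)\theta$, $0\le j<n$. Substituting $\omega=2\theta$ in \eqref{eq:distance} and multiplying by $e^{i\theta}$ gives
\begin{equation}\label{eq:centered}
\pi\rho_{n,\delta}(x)^2=\dist_{L^2([-L,L])}\bigl(e^{-i\lambda\theta},V\bigr)^2.
\end{equation}
Let $R(\lambda)$ be the distance from $\cos\lambda\theta$ to $V$, so that $\pi\rho_{n,\delta}(1/2)^2=R(0)^2$. The best approximant of $\cos\lambda\theta$ is real and even. Since $\sin(2j+1)\theta$ is an odd polynomial of degree $2j+1$ in $\sin\theta$, differentiation shows that the real even elements of $V$ are exactly the functions $P(\sin\theta)\cos\theta$, with $P$ a real even polynomial of degree less than $2n$. Hence, with $v=\sin\theta$,
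\begin{equation}\label{eq:algebraic}
R(\lambda)^2=\min_P\int_{-s}^{s}\bigl(G_\lambda(v)-P(v)\bigr)^2\sqrt{1-v^2}\,dv,
\qquad
G_\lambda(\sin\theta):=\frac{\cos\lambda\theta}{\cos\theta}.
\end{equation}

\begin{lemma}[Reduction to the midpoint]\label{lem:midpoint}
For $0\le x\le1$ we have $\rho_{n,\delta}(x)\le\rho_{n,\delta}(1/2)$.
\end{lemma}

\begin{proof}
We use the classical expansion \cite[15.1.18]{AS}
\[
G_\lambda(v)=1+\sum_{m\ge1}\gamma_m(\lambda)v^{2m},
\qquad
\gamma_m(\lambda):=\frac1{(2m)!}\prod_{j=1}^m\bigl((2j-1)^2-\lambda^2\bigr),
\]
which converges uniformly on $[-s,s]$. Clearly $0\le\gamma_m(\lambda)\le(1-\lambda^2)\gamma_m(0)$ for $m\ge1$.

Let $p_0,p_1,\ldots$ be the orthonormal polynomials for the weight $\sqrt{1-v^2}$ on $[-s,s]$, with positive leading coefficients. The weight is even, so the three-term recurrence reads $vp_k=A_{k+1}p_{k+1}+A_kp_{k-1}$, with $A_k>0$ and $p_{-1}=0$. By induction, every power of $v$ is a combination of the $p_k$ with nonnegative coefficients. Thus $\langle v^{2m},p_k\rangle\ge0$ in the weighted inner product. The projection of $G_\lambda$ onto the polynomials of degree less than $2n$ is even, so \eqref{eq:algebraic} gives
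\[
R(\lambda)^2=\sum_{k\ge2n}\Bigl(\sum_{m\ge1}\gamma_m(\lambda)\langle v^{2m},p_k\rangle\Bigr)^2\le(1-\lambda^2)^2R(0)^2.
\]

We pass from the cosine to the sine by integration, a device taken from \cite[Lemma~2.1]{HZ}. Let $g$ be $\cos\lambda\theta$ minus its best approximant, and let $h(\theta):=\int_0^\theta g$. Then $g-i\lambda h$ differs from $e^{-i\lambda\theta}$ by an element of $V$. The Cauchy--Schwarz inequality gives $h(\theta)^2\le|\theta|\int_0^Lg^2$, so $\|h\|^2\le\frac12L^2\|g\|^2\le2R(\lambda)^2$ in $L^2([-L,L])$. As $g$ and $h$ are real, \eqref{eq:centered} yields
\[
\pi\rho_{n,\delta}(x)^2\le\|g\|^2+\lambda^2\|h\|^2\le(1+2\lambda^2)(1-\lambda^2)^2R(0)^2\le(1-\lambda^4)^2R(0)^2,
\]
which is at most $\pi\rho_{n,\delta}(1/2)^2$.
\end{proof}

The midpoint error will be expressed through the Fourier coefficients of $|1-qz|^{-1}$ on $|z|=1$. Multiplying the series of $(1-qz)^{-1/2}$ and $(1-q\bar z)^{-1/2}$, and writing $w_{j+k}$ as an integral, we get
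\begin{equation}\label{eq:b}
\frac1{|1-qz|}=\sum_{k\in\mathbb Z}b_{|k|}z^k,
\qquad
b_k=\sum_{j\ge0}w_jw_{j+k}q^{2j+k}=\frac2\pi\int_0^{\pi/2}\frac{(q\cos^2t)^k\,dt}{\sqrt{1-q^2\cos^2t}}.
\end{equation}
In particular,
\begin{equation}\label{eq:d}
0<b_{k+1}\le qb_k,
\qquad
d_k:=b_k-qb_{k+1}=\frac{2q^k}\pi\int_0^{\pi/2}\cos^{2k}t\,\sqrt{1-q^2\cos^2t}\,dt.
\end{equation}

\begin{lemma}[Reduction to a series]\label{lem:series}
We have
\[
\frac s2\sum_{k\ge n}d_k^2\le\rho_{n,\delta}^2\le4s\sum_{k\ge n}d_k^2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:midpoint}, $\pi\rho_{n,\delta}^2=R(0)^2$. In \eqref{eq:algebraic} put $v=s\cos\phi$ and $z=e^{2i\phi}$, $0\le\phi\le\pi$. Since $|1-qz|^2=(1+q)^2-4q\cos^2\phi$, we have
\begin{equation}\label{eq:weights}
\frac{|1-z|}2=\sin\phi\le\sqrt{1-v^2}=\frac{|1-qz|}{1+q}.
\end{equation}
Thus $G_0(v)=(1+q)/|1-qz|$, while $P(v)$ runs over the real combinations of $z^k+z^{-k}$, $0\le k<n$. So $G_0-P=(1+q)r$, where $r(z)=\sum_{k\in\mathbb Z}r_kz^k$ and the real coefficients $r_k$ are subject only to
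\begin{equation}\label{eq:admissible}
r_{-k}=r_k\quad(k\in\mathbb Z),\qquad r_k=b_k\quad(k\ge n).
\end{equation}
Hence $\rho_{n,\delta}^2$ is the minimum, under \eqref{eq:admissible}, of
\[
\mathcal E(r):=\frac{s(1+q)^2}\pi\int_0^\pi|r(z)|^2\,\sqrt{1-v^2}\,\sin\phi\,d\phi.
\]
By \eqref{eq:weights}, the weight $\sqrt{1-v^2}\sin\phi$ lies between $|1-z|^2/4$ and $|1-qz|^2/(1+q)^2$. Parseval's identity for $(1-\bar z)r$ and for $(1-q\bar z)r$ therefore gives
\begin{equation}\label{eq:parseval}
\frac s4(1+q)^2\sum_{k\in\mathbb Z}(r_k-r_{k+1})^2\le\mathcal E(r)\le s\sum_{k\in\mathbb Z}(r_k-qr_{k+1})^2.
\end{equation}

On the left of \eqref{eq:parseval}, keep only the terms with $k\ge n$ and their mirror images with $k\le-n-1$. By \eqref{eq:d},
\[
(1+q)(b_k-b_{k+1})=d_k+(qb_k-b_{k+1})\ge d_k,
\]
and the lower estimate follows.

On the right, choose the free coefficients by reflecting the prescribed ones about $\pm n$:
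\[
r_k:=b_{2n-|k|},\qquad |k|<n.
\]
Then every pair $(r_k,r_{k+1})$ is $(b_m,b_{m+1})$ or $(b_{m+1},b_m)$ for some $m\ge n$. Each $m$ occurs at most four times, namely at most once in each of the four intervals cut out by $-n$, $0$ and $n$. For the first kind of pair $|r_k-qr_{k+1}|=d_m$, and for the second $|r_k-qr_{k+1}|=qb_m-b_{m+1}\le d_m$. This proves the upper estimate.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
For $0<\delta<\pi$ and $n\ge1$,
\[
\rho_{n,\delta}^2\le\frac{4s\,q^{2n}}{\pi n}.
\]
\end{theorem}

\begin{proof}
The Cauchy--Schwarz inequality in \eqref{eq:d}, for the measure $\frac2\pi\cos^{2k}t\,dt$, gives
\[
d_k^2\le q^{2k}w_k\bigl(w_k-q^2w_{k+1}\bigr)\le q^{2k}w_k^2-q^{2k+2}w_{k+1}^2.
\]
Hence $\sum_{k\ge n}d_k^2\le q^{2n}w_n^2\le q^{2n}/(\pi n)$ by \eqref{eq:wallis}. Now apply Lemma~\ref{lem:series}.
\end{proof}

\subsection{Lower bound}

The same integral also bounds $d_k^2$ from below by a telescoping difference.

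\begin{theorem}[Lower bound]\label{thm:lower}
For $0<\delta<\pi$ and $n\ge1$,
\[
\rho_{n,\delta}^2\ge\frac{s\,q^{2n}}{\pi^2(2n+1)}.
\]
\end{theorem}

\begin{proof}
We have $\sqrt{1-q^2\cos^2t}=\bigl|\sqrt{1-q^2}+iq\sin t\bigr|$. Moving the modulus outside the integral in \eqref{eq:d} gives
\[
d_k\ge q^k\biggl|\sqrt{1-q^2}\,w_k+\frac{iq}{\pi(k+\frac12)}\biggr|.
\]
By \eqref{eq:wallis}, $\pi^2w_k^2\ge1/(k+\frac12)$, and therefore
\[
\pi^2d_k^2\ge q^{2k}\biggl(\frac{1-q^2}{k+\frac12}+\frac{q^2}{(k+\frac12)(k+\frac32)}\biggr)
=\frac{q^{2k}}{k+\frac12}-\frac{q^{2k+2}}{k+\frac32}.
\]
Hence $\pi^2\sum_{k\ge n}d_k^2\ge q^{2n}/(n+\frac12)$, and Lemma~\ref{lem:series} gives the result.
\end{proof}

\subsection{Sharp estimates}\label{sec:sharp}

It remains to include the two extreme bandwidths.

\begin{theorem}[The Huang--Zhang rate]\label{thm:sharp}
Let $0\le\delta\le\pi$ and $n\ge1$. Then $\rho_{n,\delta}=\rho_{n,\delta}(1/2)$, and
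\[
\frac1{\pi\sqrt{3n}}\tan^{2n+1/2}\frac\delta4\le\rho_{n,\delta}\le\sqrt{\frac8{\pi n}}\,\tan^{2n+1/2}\frac\delta4.
\]
\end{theorem}

\begin{proof}
For $0<\delta<\pi$, combine Lemma~\ref{lem:midpoint} and Theorems~\ref{thm:upper} and~\ref{thm:lower} with $\sqrt q\le s\le2\sqrt q$ and $2n+1\le3n$. For $\delta=0$ all terms vanish. For fixed $x$, the squared distance in \eqref{eq:distance} is a quotient of two Gram determinants. Their entries are continuous in $\delta\in(0,\pi]$, and the denominator is positive. So the inequality $\rho_{n,\delta}(x)\le\rho_{n,\delta}(1/2)$ and both bounds on $\rho_{n,\delta}(1/2)$ persist at $\delta=\pi$.
\end{proof}

\begin{remark}{Relation to classical approximation problems}
Passing from trigonometric approximation on an arc to weighted polynomial approximation, as in \eqref{eq:algebraic}, is standard for Fourier extensions \cite{Huybrechs} and is also done in \cite{HZ}. Reading off positivity from a three-term recurrence is a familiar technique \cite{Askey}. Up to normalization, the $b_k$ are the Laplace coefficients of celestial mechanics, and the integral in \eqref{eq:b} goes back to Legendre and Jacobi \cite{Jacobi}. The reflection in Lemma~\ref{lem:series} resembles the aliasing of coefficients in Chebyshev interpolation \cite[Chapter~4]{Trefethen}.

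In the variable $\cos\theta$, the midpoint problem is a weighted $L^2$ approximation of the sign function by polynomials on $[-1,-\cos L]\cup[\cos L,1]$. For the uniform norm and fixed $L$, Eremenko and Yuditskii \cite{EY} found the exact asymptotics of the error, which also has order $n^{-1/2}q^n$. Their result is not used above.
\end{remark}

\section*{Declaration of AI use}
This note, including its proofs, was produced by Claude, an AI system.

{\small
\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz and I.~A. Stegun (eds.), \emph{Handbook of Mathematical Functions}, National Bureau of Standards, Washington, DC, 1964.

\bibitem{Askey} R.~Askey, \emph{Orthogonal Polynomials and Special Functions}, SIAM, Philadelphia, 1975.

\bibitem{CZ} L.~Chen and H.~Zhang, Optimal sampling windows for bandlimited signals, arXiv:2612.42139.

\bibitem{EY} A.~Eremenko and P.~Yuditskii, Uniform approximation of $\operatorname{sgn}x$ by polynomials and entire functions, \emph{J. Anal. Math.} 101 (2007), 313--324.

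\bibitem{HZ} W.~Huang and H.~Zhang, Sharp rates for optimal recovery of bandlimited functions from localized oversampling, arXiv:2611.11461.

\bibitem{Huybrechs} D.~Huybrechs, On the Fourier extension of nonperiodic functions, \emph{SIAM J. Numer. Anal.} 47 (2010), 4326--4355.

\bibitem{Jacobi} C.~G.~J. Jacobi, Formula transformationis integralium definitorum, \emph{J. Reine Angew. Math.} 15 (1836), 1--26.

\bibitem{Jagerman} D.~Jagerman, Bounds for truncation error of the sampling expansion, \emph{SIAM J. Appl. Math.} 14 (1966), 714--723.

\bibitem{KPT} M.~Kircheis, D.~Potts and M.~Tasche, On regularized Shannon sampling formulas with localized sampling, \emph{Sampl. Theory Signal Process. Data Anal.} 20 (2022), Article 20.

\bibitem{MR} C.~A. Micchelli and T.~J. Rivlin, A survey of optimal recovery, in \emph{Optimal Estimation in Approximation Theory}, Springer, Boston, 1977, 1--54.

\bibitem{MXZ} C.~A. Micchelli, Y.~Xu and H.~Zhang, Optimal learning of bandlimited functions from localized sampling, \emph{J. Complexity} 25 (2009), 85--114.

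\bibitem{Qian} L.~Qian, On the regularized Whittaker--Kotel'nikov--Shannon sampling formula, \emph{Proc. Amer. Math. Soc.} 131 (2003), 1169--1176.

\bibitem{Trefethen} L.~N. Trefethen, \emph{Approximation Theory and Approximation Practice}, SIAM, Philadelphia, 2013.

\end{thebibliography}
}

\end{document}
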